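\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\dist}{dist}
\def\C{\mathcal C}\def\E{\mathcal E}\def\F{\mathcal F}\def\H{\mathcal H}
\def\K{\mathcal K}\def\L{\mathcal L}\def\O{\mathcal O}\def\Q{\mathcal Q}
\def\T{\mathcal T}\def\TT{\mathbb T}\def\ZZ{\mathbb Z}\def\CC{\mathbb C}

\begin{document}
\title{The classification of orbit-breaking inclusions and the automorphisms of $\O_2$ that extend to $\Q_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify a family of inclusions of simple $C^*$-algebras which comprises the inclusion of the Cuntz algebra $\O_2$ in the $2$-adic ring $C^*$-algebra $\Q_2$, as well as Putnam's orbit-breaking subalgebras of crossed products. Let $B$ be separable, simple, unital, nuclear and infinite dimensional, and let $Y$ be a compact metric space of finite dimension. The main result is that an odd Kasparov $(B,C(Y))$-cycle with strictly dense range is determined by its strong Ext class, up to unitary equivalence and an asymptotically inner automorphism of $B$. No compact perturbation is left over, and every class occurs. The elements of $B$ that commute with the projection of the cycle form a simple subalgebra, and for connected $Y$ these inclusions are classified by $B$, $Y$ and the class. Neither $\mathcal Z$-stability nor the UCT is assumed. As an application, every outer action of a countable amenable group on $\O_2$ is conjugate to an action that extends to $\Q_2$. The automorphisms of $\O_2$ that extend form a group which maps onto $\Homeo(\TT)$ and contains an outer copy of the unitary group of $\ell_2$. By contrast, the localized ones among them are just the products of localized inner automorphisms, gauge automorphisms and the flip-flop.
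\end{abstract}

\tableofcontents

\section{Introduction}

Classification theory provides a Kirchberg algebra with a great many automorphisms, but it does not say what they do to a prescribed subalgebra. The $2$-adic ring $C^*$-algebra $\Q_2$ of Larsen and Li \cite{LL} is a good test case. It is universal for a unitary $U$ and an isometry $S_2$ subject to
$$S_2U=U^2S_2\quad\text{and}\quad S_2S_2^*+US_2S_2^*U^*=1,$$
and the isometries $S_1=US_2$ and $S_2$ generate a copy of $\O_2$. Aiello, Conti and Rossi \cite{ACR} asked which automorphisms of $\O_2$ extend to $\Q_2$. They proved that extensions are unique, and that a Bogoljubov automorphism extends only if it is obtained from the gauge automorphisms and the flip-flop. This led them to expect that extensions hardly ever exist. The same authors later settled the case of localized automorphisms fixing the diagonal \cite{ACR2}, again in the negative apart from the obvious examples. Further properties of the inclusion are established in \cite{BC}, and the endomorphisms and the Weyl group of $\Q_2$ are the subject of \cite{OY}. What has been lacking is a way to recognize the inclusion $\O_2\subset\Q_2$ in another guise. There is no conditional expectation onto $\O_2$ \cite{ACR}, and we shall see that the inclusion does not absorb the Jiang--Su algebra $\mathcal Z$, so that the usual tools do not apply.\\

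Our starting point is that $\O_2$ consists of the elements of $\Q_2$ that commute with a certain projection in a circle of irreducible representations. The projection commutes with all of $\Q_2$ modulo compact operators, so these data form an odd Kasparov cycle. The subalgebras of crossed products obtained by breaking orbits \cite{Pu1,DPS} have the same description, and Putnam's excision theorem \cite{Pu2} computes the $K$-theory of subalgebras of this kind. Here we classify the inclusions themselves. Extension theory determines a cycle from its class only modulo compact operators, which is useless for this purpose because a compact perturbation changes the subalgebra. We prove that, for irreducible cycles, the perturbation can be traded for an automorphism of the algebra. Two irreducible cycles with the same strong Ext class then become unitarily equivalent on the nose. Conversely, when the parameter space is connected, the cycle can be recovered from the inclusion.

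The closest precedent is the theorem of Kishimoto, Ozawa and Sakai \cite{KOS}, following \cite{FKK}, that the automorphisms of a separable simple $C^*$-algebra act transitively on its pure states. Our theorem is its analogue for $K$-homology and for families of representations, where a nontrivial invariant appears. We borrow the back-and-forth scheme of those papers. The construction of asymptotic unitary equivalences follows Dadarlat and Eilers \cite{DE}, and the use of quasicentral approximate units to lift almost central elements is familiar from work on central sequences such as \cite{KR}. The new ingredient is a topology, strict on the operators and uniform on their commutators with the projection, which is weak enough for an irreducible representation to have dense range and strong enough to remember the subalgebra.\\

One consequence is that an orbit-breaking subalgebra is unchanged, up to an automorphism of the crossed product, when the set along which the orbits are broken is replaced by a homotopic copy. This holds for every minimal homeomorphism, whether or not the crossed product is classifiable. For $\O_2\subset\Q_2$ the outcome is a dichotomy. The expectation of \cite{ACR} is correct for all localized automorphisms, at every level. In general it fails badly: extensibility imposes no restriction at all on the conjugacy class of an outer action of a countable amenable group. For instance, every Bogoljubov automorphism is conjugate to an extensible one. We do not obtain a test for the extensibility of an individual non-localized automorphism, and we do not treat proper endomorphisms.\\

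The paper is arranged as follows. Section \ref{SecFirst} introduces cycles and their subalgebras, together with the two basic examples. Section \ref{SecStruct} contains the main results: the homogeneity of irreducible cycles, Theorem \ref{Homog}, and the classification of cycles and of inclusions, Theorems \ref{Cycles} and \ref{Inclusions}. Section \ref{SecExt} is devoted to $\O_2\subset\Q_2$. Homeomorphisms of the circle are realized in Theorem \ref{Circle}, group actions in Theorems \ref{Unitary} and \ref{Amenable}, and the extensible localized automorphisms are determined in Theorem \ref{Localized}. A lifting lemma is proved in the Appendix.\\

All homomorphisms are $*$-preserving, and they are unital whenever the algebras are. Paths of unitaries are norm continuous. We call $\alpha\in\Aut(B)$ \emph{asymptotically inner} if $\alpha=\lim_{t\to\infty}\Ad v_t$ pointwise for a path of unitaries $v_t\in B$ \emph{with $v_0=1$}. Such automorphisms form a group, and each is homotopic to the identity.

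\section{First results}\label{SecFirst}

\subsection{Cycles and their subalgebras}

Let $B$ and $D$ be separable unital $C^*$-algebras. We fix two copies $\H_+$ and $\H_-$ of the Hilbert module $\ell_2\otimes D$, and denote by $P$ the projection of $\H=\H_+\oplus\H_-$ onto $\H_+$. The compact and the adjointable operators on $\H$ are denoted by $\K$ and $\L=M(\K)$. We set
$$\delta(T)=TP-PT,\qquad \T=\{T\in\L:\delta(T)\in\K\},$$
and call $T$ \emph{diagonal} if $\delta(T)=0$. Note that $\|\delta(T)\|$ is the norm of the off-diagonal part of $T$. The map $\delta$ restricts to an isometric bijection of the space $\K_o$ of off-diagonal compact operators, and $\K_o$ generates $\K$ as a $C^*$-algebra.

A \emph{cycle} is a homomorphism $\rho:B\to\T$. Its subalgebra is
$$B_\rho=\{b\in B:\delta(\rho(b))=0\}.$$
We say that $\rho$ is \emph{irreducible} if $\rho(B)$ is strictly dense in $\L$. For $D=\CC$ this is the usual notion. Since the strict closure of $\rho(B)$ is a $*$-algebra, it suffices to check that it contains a generating set of $\K$.

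Fix a strictly positive contraction $k\in\K$ and put
$$|T|=\|Tk\|+\|kT\|+\|\delta(T)\|,\qquad T\in\T .$$
We call the resulting topology \emph{fine}. A bounded sequence $T_n$ converges finely to $T$ exactly when $T_n\to T$ strictly and $\delta(T_n)\to\delta(T)$ in norm. The closed balls of $\T$ are thus finely complete. On bounded sets the adjoint and the product are finely continuous, by the rule $\delta(ST)=\delta(S)T+S\delta(T)$. Therefore
$$\C_\rho=\{(b_n)\in\ell_\infty(B):\rho(b_n)\text{ converges finely}\}$$
is a $C^*$-algebra containing the constant sequences, and taking limits defines a homomorphism $q_\rho:\C_\rho\to\T$ that extends $\rho$.

\begin{lemma}\label{Density}
If $\rho$ is irreducible, every $T\in\T$ is the fine limit of a sequence $\rho(b_n)$ with $\|b_n\|\le\|T\|$. In particular, $q_\rho$ is surjective.
\end{lemma}
\begin{proof}
Every functional on $\K$ extends to a strictly continuous functional on $\L$, so $\rho(B)$ is $\sigma$-weakly dense in $\K^{**}$. By Kaplansky's theorem there is a net with $\|b_i\|\le\|T\|$ and $T_i=\rho(b_i)-T\to0$ $\sigma$-weakly. The triples $(T_ik,kT_i,\delta(T_i))$ lie in $\K^3$ and tend to zero weakly. Hence suitable convex combinations tend to zero in norm.
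\end{proof}

\begin{lemma}\label{Distance}
If $\rho$ is irreducible, then $\delta(\rho(B))=\K_o$ and
$$\dist(b,B_\rho)=\|\delta(\rho(b))\|,\qquad b\in B.$$
The same formula holds for $M_n(B_\rho)\subset M_n(B)$.
\end{lemma}
\begin{proof}
The map $\delta\circ\rho:B\to\K_o$ is a contraction with kernel $B_\rho$. By Lemma \ref{Density} the image of the unit ball is dense in the unit ball. The usual iteration then shows that the open unit ball is mapped onto the open unit ball. For the last claim, apply this to the irreducible cycle $\mathrm{id}_{M_n}\otimes\rho$.
\end{proof}

\begin{proposition}
If $B$ is simple and $\rho$ is irreducible, then $B_\rho$ is simple.
\end{proposition}
\begin{proof}
Let $I$ be a closed ideal of $B_\rho$ containing some $a\ne0$, and write $1=\sum_iy_iaz_i$ in $B$. Let $(c_n)$ be a bounded sequence in $B_\rho$ with $\rho(c_n)\to0$ strictly. By Lemma \ref{Distance} the distances of $c_n^*y_i$ and $z_ic_n$ from $B_\rho$ tend to zero. Hence $c_n^*c_n$, and with it $c_n$, tends to zero in $B_\rho/I$.

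Now take diagonal isometries $s_n$ with $s_ns_n^*\to0$ strictly. The two lemmas provide a bounded sequence $x_n\in B_\rho$, with $\rho(x_n)$ finely close to $s_n$, such that $\rho(x_n^*x_n-1)$ and $\rho(x_nx_n^*)$ tend to zero strictly. In $B_\rho/I$ we get $x_n^*x_n\to1$ and $x_nx_n^*\to0$, so this quotient is zero.
\end{proof}

\begin{remark}
Let $D=C(Y)$, let $\rho$ be irreducible, and let $(a_n)$ be a bounded sequence in $B_\rho$ that asymptotically commutes with $B$. Then $\rho(a_n)$ asymptotically commutes with $\delta(\rho(B))$, hence with $\K$. A unit vector in a fibre of $\H$ and a free ultrafilter thus define a character on the algebra of all such sequences. Consequently $B_\rho\subset B$ is never isomorphic to $B_\rho\otimes\mathcal Z\subset B\otimes\mathcal Z$.
\end{remark}

\subsection{The class of a cycle}

By an \emph{extension} we mean a unital homomorphism from $B$ to the corona algebra $\L(\ell_2\otimes D)/\K(\ell_2\otimes D)$. Two extensions are \emph{equivalent} if they are conjugate by a unitary of $\L(\ell_2\otimes D)$. An extension is \emph{trivial} if it lifts to a unital representation, and \emph{absorbing} if it is equivalent to its direct sum with every trivial extension. Compressing a cycle $\rho$ to $\H_\pm$ gives two extensions $\tau^\pm_\rho$.

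We call a pair $(B,Y)$ \emph{admissible} if $B$ is separable, simple, unital, nuclear and infinite dimensional, and $Y$ is a nonempty compact metric space of finite covering dimension. For an admissible pair and $D=C(Y)$, the following facts are known.
\begin{itemize}
\item[(E1)] Every extension is absorbing. Indeed, it is full because $B$ is simple, and full extensions by $C(Y)\otimes\K(\ell_2)$ are absorbing \cite{PPV,EK,KN}.
\item[(E2)] The equivalence classes of extensions form a group $\Ext_s(B,Y)$, whose zero is the class of the trivial extensions. There is an exact sequence, natural in $Y$,
$$KK(B,C(Y))\to K^0(Y)\xrightarrow{\ j\ }\Ext_s(B,Y)\to KK^1(B,C(Y))\to K^1(Y),$$
in which the outer maps are evaluation at $[1_B]$. Conjugating an extension by a unitary $w$ of the corona algebra adds to its class the image under $j$ of the index of $w$ \cite{Sk,GR}.
\end{itemize}
We define $[\rho]=[\tau_\rho^+]=-[\tau_\rho^-]$. By (E2) and the five lemma, the restrictions of a cycle over $Y\times[0,1]$ to the two ends have the same class.

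\subsection{Two examples}

The canonical representation $\rho_1$ of $\Q_2$ acts on $\ell_2(\ZZ)$ by $Ue_k=e_{k+1}$ and $S_2e_k=e_{2k}$. Let $\gamma_\zeta$ be the gauge automorphism that fixes $U$ and sends $S_2$ to $\zeta S_2$. The representations $\rho_\zeta=\rho_1\circ\gamma_\zeta$, $\zeta\in\TT$, assemble into a representation $\rho$ on $\ell_2(\ZZ)\otimes C(\TT)$. Let $P$ project onto the span of the $e_k$ with $k\ge0$. Then $\rho(S_1)$ and $\rho(S_2)$ are diagonal and $\delta(\rho(U))$ has rank one. We call $\rho$ the \emph{canonical cycle} of $\Q_2$.

We write $\F_2$ for the UHF subalgebra of $\O_2$, and $\F_2^n$ for the span of the $S_\mu S_\nu^*$ with $|\mu|=|\nu|=n$. The words $S_\mu$ of length $n$ are the isometries $U^rS_2^n$, $0\le r<2^n$. The gauge-invariant subalgebra of $\Q_2$ is generated by $U$ and the diagonal of $\O_2$, see \cite{ACR}. In the canonical representation this diagonal is the algebra $C(\mathbf Z_2)$ of continuous functions on the $2$-adic integers, acting by multiplication.

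\begin{proposition}\label{Canonical}
The canonical cycle is irreducible, and its subalgebra is $\O_2$.
\end{proposition}
\begin{proof}
The projections $\rho(S_2^nS_2^{*n})$ converge strictly to $E_0\otimes1$, where $E_0$ projects onto $\CC e_0$. Moreover $\rho(S_2)(E_0\otimes1)=E_0\otimes\zeta$. Multiplying by powers of $\rho(U)$, we see that the strict closure of $\rho(\Q_2)$ contains $\K$.

The subalgebra $A$ of $\rho$ contains $\O_2$ and is gauge invariant. An element $x\in A$ of degree $j\ge0$ equals $(xS_2^{*j})S_2^j$. By Fej\'er's theorem it is then enough to show that the gauge-invariant part $A^\TT$ lies in $\F_2$. The unitaries $e_k\mapsto\omega^ke_k$, $\omega\in\TT$, commute with $P$ and multiply $U^jf$ by $\omega^j$ under conjugation, for $f\in C(\mathbf Z_2)$. By Fej\'er's theorem again, $A^\TT$ is the closed span of the elements $U^jf$ it contains. Taking adjoints, we may assume $j\ge0$. Then $U^jf$ commutes with $P$ only if $f$ vanishes at $-j,\dots,-1$. Such an $f$ is a limit of combinations of the projections $U^rS_2^nS_2^{*n}U^{-r}$ with $0\le r<2^n-j$, and $U^{j+r}S_2^nS_2^{*n}U^{-r}\in\F_2^n$.
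\end{proof}

For the second example, let $h$ be a minimal homeomorphism of an infinite compact metric space $X$, and let $u$ be the canonical unitary of $B=C(X)\rtimes_h\ZZ$. A continuous map $g:Y\to X$ defines a cycle $\rho^g$ on $\ell_2(\ZZ)\otimes C(Y)$ by
$$\rho^g(u)e_k=e_{k+1},\qquad \rho^g(f)e_k=e_k\,(f\circ h^k\circ g),$$
where $P$ now projects onto the span of the $e_k$ with $k\ge1$.

\begin{proposition}\label{Breaking}
Let $g$ be the inclusion of a nonempty closed set $Y\subset X$ meeting every orbit at most once. Then $\rho^g$ is irreducible, and its subalgebra is the orbit-breaking algebra $A_Y=C^*(C(X),uC_0(X\setminus Y))$.
\end{proposition}
\begin{proof}
The sets $h^k(Y)$ are disjoint. Hence any $f\in C(Y)$ has an extension to $X$ with the same norm that vanishes on $h^k(Y)$ for $0<|k|\le N$. As $N\to\infty$, the images of these extensions converge strictly to $E_0\otimes f$, and irreducibility follows as before. By Fej\'er's theorem the subalgebra is the closed span of the elements $u^jf$ it contains. For $j>0$, such an element commutes with $P$ exactly when $f$ vanishes on $Y\cup h^{-1}(Y)\cup\dots\cup h^{1-j}(Y)$. These elements form the closed span of the products of $j$ elements of $uC_0(X\setminus Y)$.
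\end{proof}

\section{Structure results}\label{SecStruct}

\subsection{Asymptotic equivalence of cycles}

We first compare two cycles by unitaries of $\T$. Irreducibility plays no role at this stage.

\begin{proposition}\label{Asymptotic}
Let $\rho$ and $\sigma$ be cycles such that $\tau_\rho^+$ is equivalent to $\tau_\sigma^+$, while $\tau_\rho^-$ and $\tau_\sigma^-$ are absorbing. Then there is a path of unitaries $(w_t)_{t\ge0}$ in $\T$, with $w_0$ diagonal, such that $\|w_t\rho(b)w_t^*-\sigma(b)\|\to0$ for every $b\in B$.
\end{proposition}
\begin{proof}
Let $\sigma^\infty$ be the infinite repeat of $\sigma$, acting on $\H^\infty$. Since $\tau_\rho^-$ absorbs $(\sigma^\infty)^\infty$, there is an isometry $V:(\H^\infty)^\infty\to\H$, with range in $\H_-$, that intertwines $(\sigma^\infty)^\infty$ and $\rho$ modulo compact operators. Its restrictions $V_0,V_1,\dots$ to the summands $\H^\infty$ have orthogonal ranges. By compactness, $\|V_j\sigma^\infty(b)-\rho(b)V_j\|\to0$. The formula
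$$V_{j+s}=\cos(\pi s/2)V_j+\sin(\pi s/2)V_{j+1},\qquad 0\le s\le1,$$
interpolates them by a path of isometries with the same property. Let $\Sigma:\H^\infty\oplus\H\to\H^\infty$ be the shift unitary, which intertwines $\sigma^\infty\oplus\sigma$ and $\sigma^\infty$. Then
$$X_t(\xi\oplus\eta)=(1-V_tV_t^*)\xi+V_t\Sigma(V_t^*\xi\oplus\eta)$$
defines a path of unitaries $\H\oplus\H\to\H$ with
$$X_t(P\oplus0)X_t^*=P,\qquad X_t(\rho\oplus\sigma)(b)X_t^*\to\rho(b)\ \text{ in norm}.$$
In the same way we find $X_t'$ with $X_t'(0\oplus P)X_t'^*=P$ and $X'_t(\rho\oplus\sigma)(b)X_t'^*\to\sigma(b)$.

The equivalence of $\tau_\rho^+$ and $\tau_\sigma^+$ gives $R\in\L$ with $R^*R=RR^*=P$ and $R\rho(b)-\sigma(b)R\in\K$ for all $b$. The skew-adjoint operator
$$K=\frac\pi2\begin{pmatrix}0&-R^*\\ R&0\end{pmatrix}$$
commutes with $\rho\oplus\sigma$ modulo compact operators, and $e^K(P\oplus0)e^{-K}=0\oplus P$. Let $(a_t)_{t\ge0}$ be a continuous approximate unit of $\K(\H\oplus\H)$, quasicentral for $\rho\oplus\sigma$, with $a_0=0$. Then $K_t=(1-a_t)K(1-a_t)$ is a compact perturbation of $K$, and it asymptotically commutes with $\rho\oplus\sigma$ in norm. The path $w_t=X_t'e^{K_t}X_t^*$ has the required properties.
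\end{proof}

\subsection{The homogeneity of irreducible cycles}

We now replace the unitaries $w_t$ by unitaries of $B$. For a finite set $F\subset B$ and $\varepsilon>0$, we say that two cycles $\rho$ and $\sigma$ are \emph{$(F,\varepsilon)$-linked} if there is a path of unitaries $(w_t)_{t\geq0}$ in $\T$ such that $w_0=1$, $\Ad w_t\circ\rho\to\sigma$ pointwise in norm, and
$$\sup_{t\ge0}\|w_t\rho(b)w_t^*-\sigma(b)\|<\varepsilon,\qquad b\in F.$$
This relation is symmetric, as one sees by passing to $w_t^*$.

\begin{lemma}\label{Step}
Let $\rho$ and $\sigma$ be $(F,\varepsilon)$-linked, with $\rho$ irreducible. Given a finite set $F'\subset B$ and $\varepsilon',\eta>0$, there are a path of unitaries $(v_s)_{s\in[0,1]}$ in $B$ with $v_0=1$, and a diagonal unitary $W$, such that
\begin{enumerate}
\item $\|[v_s,b]\|<2\varepsilon$ for all $s$ and all $b\in F$;
\item $|W-1|<\eta$;
\item $\Ad W\circ\rho\circ\Ad v_1$ and $\sigma$ are $(F',\varepsilon')$-linked.
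\end{enumerate}
\end{lemma}
\begin{proof}
Let $(w_t)$ be a linking path, and choose $t_0$ such that $\|w_t\rho(b)w_t^*-\sigma(b)\|<\varepsilon'/2$ for $t\ge t_0$ and $b\in F'$. Comparing the times $t$ and $0$ gives $\sup_t\|[w_t,\rho(b)]\|<2\varepsilon$ for $b\in F$. We apply Lemma \ref{Lifting} to the surjection $q_\rho:\C_\rho\to\T$ and the path $s\mapsto w_{st_0}$. The coordinates of the lift are paths of unitaries $(v_s^{(n)})_s$ in $B$ that start at $1$ and satisfy (1), and $\rho(v_1^{(n)})\to w_{t_0}$ finely.

The unitaries $X_n=w_{t_0}\rho(v_1^{(n)})^*$ tend to $1$ finely, so their off-diagonal parts tend to zero in norm. For large $n$ the diagonal part of $X_n$ is thus invertible, and its unitary part $W_n$ satisfies $\|W_n-X_n\|\to0$. In particular $|W_n-1|\to0$. Put $\rho_n=\Ad W_n\circ\rho\circ\Ad v_1^{(n)}$ and $c_n=X_nW_n^*\in\T$. Then $\|c_n-1\|\to0$ and
$$\Ad c_n\circ\rho_n=\Ad w_{t_0}\circ\rho .$$
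Consider the path that first runs through $c_n^s$, $0\le s\le 1$, and then through $w_tw_{t_0}^*c_n$, $t\ge t_0$. For large $n$ it shows that $\rho_n$ and $\sigma$ are $(F',\varepsilon')$-linked.
\end{proof}

\begin{theorem}\label{Homog}
Let $B$ and $D$ be separable unital $C^*$-algebras, and let $\rho$ and $\sigma$ be irreducible cycles. Suppose that $\tau_\rho^+$ is equivalent to $\tau_\sigma^+$, and that $\tau_\rho^-$ and $\tau_\sigma^-$ are absorbing. Then there are an asymptotically inner automorphism $\alpha$ of $B$ and a diagonal unitary $W$ such that
$$\sigma=\Ad W\circ\rho\circ\alpha .$$
In particular, $\alpha(B_\sigma)=B_\rho$.
\end{theorem}
\begin{proof}
By Proposition \ref{Asymptotic}, after conjugating $\rho$ by a diagonal unitary we may assume that $\rho$ and $\sigma$ are $(\emptyset,1/2)$-linked. Let $(b_i)$ be a dense sequence in $B$. We construct inner automorphisms $\alpha_n,\beta_n$ and diagonal unitaries $W_n,W_n'$, all trivial for $n=0$, and we write
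$$\rho_n=\Ad W_n\circ\rho\circ\alpha_n,\qquad \sigma_n=\Ad W_n'\circ\sigma\circ\beta_n,$$
$$F_n=\{b_i,\ \alpha_{n-1}^{-1}(b_i):i<n\},\qquad F_n'=\{b_i,\ \beta_{n-1}^{-1}(b_i):i<n\}.$$
The cycles $\rho_n$ and $\sigma_n$ are again irreducible.

Suppose that $\rho_{n-1}$ and $\sigma_{n-1}$ are $(F_n,2^{-n})$-linked, as is the case for $n=1$. Apply Lemma \ref{Step} to $\rho_{n-1}$ with target $(F_n',2^{-n})$. It gives a path $(v_s^n)_s$ and a diagonal unitary $W$, and we set $\alpha_n=\alpha_{n-1}\circ\Ad v_1^n$ and $W_n=WW_{n-1}$. Taking $\eta$ small ensures that $|W_n-W_{n-1}|<2^{-n}$. Now $\sigma_{n-1}$ and $\rho_n$ are $(F_n',2^{-n})$-linked, and $F_{n+1}$ is determined. Apply the lemma to $\sigma_{n-1}$ with target $(F_{n+1},2^{-n-1})$. This defines $\beta_n$ and $W_n'$ in the same way and completes the induction.

For $i<n$ we have
$$\|\alpha_n(b_i)-\alpha_{n-1}(b_i)\|<2^{1-n},\qquad \|\alpha_n^{-1}(b_i)-\alpha_{n-1}^{-1}(b_i)\|<2^{1-n}.$$
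Hence $\alpha_n$ and $\alpha_n^{-1}$ converge pointwise to an automorphism $\alpha_\infty$ and its inverse. Concatenating the paths $s\mapsto v_1^1\cdots v_1^{n-1}v_s^n$ shows that $\alpha_\infty$ is asymptotically inner. Likewise $\beta_n\to\beta_\infty$. The $W_n$ and $W_n'$ converge strictly to diagonal unitaries $W_\infty$ and $W_\infty'$. Finally $\|\rho_n(b_i)-\sigma_n(b_i)\|<2^{-n-1}$ for $i\le n$, and in the strict limit we obtain
$$\Ad W_\infty\circ\rho\circ\alpha_\infty=\Ad W'_\infty\circ\sigma\circ\beta_\infty .$$
Take $\alpha=\alpha_\infty\circ\beta_\infty^{-1}$ and $W=W_\infty'^*W_\infty$.
\end{proof}

\begin{remark}
For $D=\CC$ the absorption hypothesis holds whenever $\tau^-_\rho$ and $\tau^-_\sigma$ are injective, by Voiculescu's theorem. The result then applies to irreducible Fredholm modules over every separable simple unital $C^*$-algebra, nuclear or not.
\end{remark}

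\subsection{The classification of the inclusions}

From now on $D=C(Y)$. We begin by showing that irreducible cycles exist.

\begin{lemma}\label{Existence}
If $(B,Y)$ is admissible, then $B$ has a representation on $\ell_2\otimes C(Y)$ with strictly dense range.
\end{lemma}
\begin{proof}
The representations of $B$ on this module form a completely metrizable space under pointwise strict convergence. Let $p_N$ project onto the first $N$ coordinates. Given $x\in M_N(C(Y))$ and $\varepsilon>0$, consider the open set of those $\pi$ for which some $b$ with $\|b\|\le\|x\|$ satisfies
$$\|(\pi(b)-x)p_N\|<\varepsilon,\qquad\|p_N(\pi(b)-x)\|<\varepsilon.$$
The range of $\pi$ is strictly dense as soon as $\pi$ belongs to a suitable countable family of these sets. By Baire's theorem it suffices to prove that each of them is dense.

Fix $\pi$. If $\xi$ and $\eta$ lie in the range of $p_{N'}$, then $\|\pi'(c)\xi-\eta\|$ depends only on the compressions of $\pi'(c)$ and $\pi'(c^*c)$ to that range. So every neighbourhood of $\pi$ contains all the $\pi'$ whose compression to some $p_{N'}$, $N'\ge N$, is close enough on some finite set $F$ to $\theta=p_{N'}\pi(\cdot)p_{N'}$. Choose a finite partition of unity $(f_i)$ on $Y$, and points $y_i$, such that on the support of $f_i$ the functions $x$ and $\theta(c)$, $c\in F$, are close to their values at $y_i$.

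As $B$ is not of type I, it has pairwise inequivalent irreducible representations $(\pi_i,H_i)$. These are faithful, and their ranges contain no nonzero compact operator. The matrix form of Glimm's lemma \cite[Section 1.7]{BO} gives isometries $V_i:\CC^{N'}\to H_i$ with $V_i^*\pi_i(c)V_i$ close to $\theta(c)(y_i)$ for $c\in F$. Kaplansky's theorem gives $b$, with $\|b\|\le\|x\|$, such that $\pi_i(b)V_i$ is close to $V_ix(y_i)$ and $\pi_i(b^*)V_i$ is close to $V_ix(y_i)^*$ for all $i$.

Let $\pi'$ be the constant field of representations $(\bigoplus_i\pi_i)\oplus\pi_1$, and consider the isometry $V=(\bigoplus_if_i^{1/2}V_i)\oplus0$ defined on $C(Y)^{N'}$. By Kasparov's stabilization theorem, the module of $\pi'$ can be identified with $\ell_2\otimes C(Y)$ so that $V$ is the inclusion of the first $N'$ coordinates. The compression of $\pi'$ is $\sum_if_iV_i^*\pi_i(\cdot)V_i$, which is close to $\theta$ on $F$. Moreover $\pi'(b)V$ is close to $Vx$ and $\pi'(b^*)V$ is close to $Vx^*$.
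\end{proof}

\begin{theorem}\label{Cycles}
Let $(B,Y)$ be admissible. Every element of $\Ext_s(B,Y)$ is the class of an irreducible cycle. Two irreducible cycles $\rho$ and $\sigma$ have the same class if and only if $\sigma=\Ad W\circ\rho\circ\alpha$ for a diagonal unitary $W$ and an asymptotically inner automorphism $\alpha$.
\end{theorem}
\begin{proof}
The direct sum of an extension $\tau$ and an inverse of $\tau$ is trivial, so it lifts to a cycle $\rho_0$ with $\tau_{\rho_0}^+=\tau$. Let $\pi$ be as in Lemma \ref{Existence}. All trivial extensions are equivalent, so there is a unitary $X$ such that $\rho=\Ad X\circ\pi$ agrees with $\rho_0$ modulo $\K$. Then $\rho$ is an irreducible cycle of class $[\tau]$. In the second assertion, necessity follows from (E1) and Theorem \ref{Homog}, and sufficiency from the homotopy invariance of the class.
\end{proof}

To pass from cycles to inclusions, we show that the fine topology is encoded in the pair $B_\rho\subset B$. Primes refer to a second pair $(B',Y')$.

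\begin{lemma}\label{Recover}
Let $\rho$ and $\rho'$ be irreducible cycles, with $Y$ and $Y'$ connected, and let $\alpha:B\to B'$ be an isomorphism with $\alpha(B_\rho)=B'_{\rho'}$. Then there is a unique isomorphism $\Theta:\K\to\K'$ whose extension to the multiplier algebras satisfies $\Theta\circ\rho=\rho'\circ\alpha$. Moreover, $\Theta(P)$ is $P'$ or $1-P'$.
\end{lemma}
\begin{proof}
We claim that, for a bounded sequence $(b_n)$, we have $\rho(b_n)\to0$ finely if and only if
$$\dist(b_nc,B_\rho)\to0\quad\text{and}\quad\dist(cb_n,B_\rho)\to0\qquad\text{for all }c\in B.$$
Necessity is clear from Lemma \ref{Distance}. Conversely, $c=1$ gives $\delta(\rho(b_n))\to0$. The Leibniz rule then gives $\rho(b_n)x\to0$ and $x\rho(b_n)\to0$ for all $x\in\delta(\rho(B))=\K_o$, hence for all $x\in\K$.

It follows that $\alpha$ preserves bounded null sequences for the fine topologies, and therefore also bounded Cauchy sequences. So it maps $\C_\rho$ onto $\C_{\rho'}$ and $\ker q_\rho$ onto $\ker q_{\rho'}$. By Lemma \ref{Density} it induces an isomorphism $\Theta:\T\to\T'$ with $\Theta\circ\rho=\rho'\circ\alpha$. Lemma \ref{Distance} gives $\|\delta(\Theta(T))\|=\|\delta(T)\|$, so that $\Theta$ preserves the algebras of diagonal operators. The centre of such an algebra is $C(Y)P+C(Y)(1-P)$, whose only nontrivial projections are $P$ and $1-P$. Hence $\Theta(P)\in\{P',1-P'\}$. As $\K$ is the closed ideal of $\T$ generated by the commutators with $P$, we get $\Theta(\K)=\K'$. Uniqueness follows from strict density.
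\end{proof}

An isomorphism $\theta:C(Y)\otimes\K(\ell_2)\to C(Y')\otimes\K(\ell_2)$ amounts, up to an inner one, to a homeomorphism and a line bundle. It induces an isomorphism $\theta_*$ of the groups $\Ext_s$.

\begin{theorem}\label{Inclusions}
Let $(B,Y)$ and $(B',Y')$ be admissible, with $Y$ and $Y'$ connected, and let $\rho$ and $\rho'$ be irreducible cycles. The inclusions $B_\rho\subset B$ and $B'_{\rho'}\subset B'$ are isomorphic if and only if there are isomorphisms $\alpha:B\to B'$ and $\theta:C(Y)\otimes\K(\ell_2)\to C(Y')\otimes\K(\ell_2)$ such that
$$[\rho'\circ\alpha]=\pm\,\theta_*[\rho]\quad\text{in }\Ext_s(B,Y').$$
In that case an isomorphism of the inclusions is obtained by composing $\alpha$ with an asymptotically inner automorphism.
\end{theorem}
\begin{proof}
Given an isomorphism $\alpha$ of the inclusions, let $\theta$ be the restriction to $\K(\H_+)$ of the map $\Theta$ of Lemma \ref{Recover}. It carries $\tau^+_\rho$ to $\tau^+_{\rho'\circ\alpha}$ or to $\tau^-_{\rho'\circ\alpha}$. Conversely, apply $\theta$ entrywise to the $2\times2$ matrices $\rho(b)$, and exchange $\H_+'$ with $\H_-'$ if the sign is negative. The result is an irreducible cycle over $Y'$ with subalgebra $B_\rho$ and class $[\rho'\circ\alpha]$. Theorem \ref{Cycles} concludes the proof.
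\end{proof}

\begin{corollary}
Let $h$ be a minimal homeomorphism of an infinite compact metric space $X$. Let $Y,Y'\subset X$ be nonempty closed sets of finite dimension, each meeting every orbit at most once. If some homeomorphism of $Y$ onto $Y'$ is homotopic in $X$ to the inclusion of $Y$, then an asymptotically inner automorphism of $C(X)\rtimes_h\ZZ$ maps $A_Y$ onto $A_{Y'}$. In particular, for path connected $X$ the algebra $A_{\{y\}}$ does not depend on $y$, up to isomorphism.
\end{corollary}
\begin{proof}
A homotopy $g:Y\times[0,1]\to X$ gives a cycle $\rho^g$ joining the two irreducible cycles of Proposition \ref{Breaking}. They therefore have the same class, and Theorem \ref{Cycles} applies.
\end{proof}

\section{Extending automorphisms of the Cuntz algebra}\label{SecExt}

We call an automorphism of $\O_2$ \emph{extensible} if it extends to an automorphism of $\Q_2$, and we write $\E$ for the group of such automorphisms. The extension is unique \cite{ACR}, so $\E$ is the automorphism group of the inclusion. It contains the inner automorphisms of $\O_2$, the gauge automorphisms, and the flip-flop $\lambda_f$, which exchanges $S_1$ and $S_2$ and sends $U$ to $U^*$.

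In this section $\rho$ is the canonical cycle. Recall that $\Q_2$ is a Kirchberg algebra satisfying the UCT, with $K_0(\Q_2)\cong K_1(\Q_2)\cong\ZZ$ and $[1]=0$ \cite{LL}. By the Kirchberg--Phillips theorem \cite{Ph}, any isomorphism between the $K$-groups of two unital Kirchberg algebras in the UCT class that preserves $[1]$ comes from an isomorphism of the algebras. The \emph{index maps} of a cycle $\sigma$ are the maps $K_i(B)\to K^{i+1}(Y)$ determined by $\tau_\sigma^+$.

\begin{proposition}\label{Unique}
Let $\sigma$ be an irreducible cycle for $(\Q_2,\TT)$ with the same index maps as $\rho$. Then $\sigma=\Ad W\circ\rho\circ\Lambda$ for some $\Lambda\in\Aut(\Q_2)$ and some diagonal unitary $W$.
\end{proposition}
\begin{proof}
The $K$-groups are free, so by the UCT $[\sigma]$ and $[\rho]$ have the same image in $KK^1(\Q_2,C(\TT))$. The unitary $\tau_\rho^+(U)$ is the class of the unilateral shift, whose index generates $K^0(\TT)$. By (E2) we then have $[\sigma]=[\rho\circ\Ad U^n]$ for some $n\in\ZZ$. Now apply Theorem \ref{Cycles}.
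\end{proof}

\subsection{The action on the circle}

Let $\Lambda\in\E$. By Proposition \ref{Canonical} and Lemma \ref{Recover}, $\Lambda$ is implemented by an automorphism of $\K(\ell_2(\ZZ))\otimes C(\TT)$. Hence there is a homeomorphism $h_\Lambda$ of $\TT$ such that $\rho_\zeta\circ\Lambda^{-1}$ is unitarily equivalent to $\rho_{h_\Lambda(\zeta)}$ for every $\zeta$. The intertwining unitaries either all fix $P$ or all exchange it with $1-P$, and we record this by a sign $\epsilon_\Lambda$.

\begin{theorem}\label{Circle}
The map $\Lambda\mapsto(h_\Lambda,\epsilon_\Lambda)$ is a homomorphism of $\E$ onto $\Homeo(\TT)\times\{\pm1\}$, and it is trivial on the inner automorphisms of $\O_2$.
\end{theorem}
\begin{proof}
It is a homomorphism by the uniqueness in Lemma \ref{Recover}, and the claim on inner automorphisms is clear. The flip-flop is implemented in every $\rho_\zeta$ by the unitary $e_k\mapsto e_{-k-1}$, so it is sent to $(\mathrm{id},-1)$.

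Given $h\in\Homeo(\TT)$, the family $\sigma=(\rho_{h(\zeta)})_\zeta$ is an irreducible cycle whose subalgebra is still $\O_2$. Its index map on $K_1(\Q_2)$ is that of $\rho$, while the one on $K_0(\Q_2)$ is multiplied by $\deg h=\pm1$. There is an automorphism of $\Q_2$ acting as $\deg h$ on $K_0$ and as the identity on $K_1$. Composing $\sigma$ with it and using Proposition \ref{Unique}, we obtain $\sigma=\Ad W\circ\rho\circ\Lambda$ with $W$ diagonal and $\Lambda\in\Aut(\Q_2)$. Both cycles have subalgebra $\O_2$, so $\Lambda\in\E$, and $\Lambda^{-1}$ is sent to $(h,1)$.
\end{proof}

The gauge automorphisms account only for the rotations.

\subsection{Extensible group actions}

We next build a copy of $\O_2\subset\Q_2$ in which many symmetries are visible. Let $\beta$ be an action of a group $G$ on $\O_2$, and let $G$ act by $\mathrm{id}\oplus\beta$ on
$$A_0=\O_2\oplus\O_2\ \subset\ B_0=\Q_2\oplus\O_2 .$$
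Let $(\pi,\nu)$ be a covariant representation of $B_0$ on a separable Hilbert space $H$, with $\pi$ faithful and of infinite multiplicity. Let $B$ be the Toeplitz--Pimsner algebra of the correspondence $H\otimes B_0$. It is universal for a unital copy of $B_0$ and elements $\ell(\xi)$, linear in $\xi\in H$, subject to
$$\ell(\eta)^*\ell(\xi)=\langle\eta,\xi\rangle1,\qquad b\,\ell(\xi)=\ell(\pi(b)\xi),\quad b\in B_0.$$
By Kumjian's theorem \cite{Ku}, $B$ is a Kirchberg algebra in the UCT class, and the inclusion $B_0\subset B$ is a $KK$-equivalence. The same holds for the Toeplitz--Pimsner algebra of $H\otimes A_0$. Being simple, the latter identifies with $A=C^*(A_0,\ell(H))\subset B$. The action on $B_0$ extends to an action $\alpha$ on $B$ by $\alpha_g(\ell(\xi))=\ell(\nu_g\xi)$, and $A$ is invariant.

\begin{lemma}\label{Model}
The inclusion $A\subset B$ is isomorphic to $\O_2\subset\Q_2$. If $\nu_g\ne1$, then $\alpha_g$ is outer on both $A$ and $B$.
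\end{lemma}
\begin{proof}
The formula $\rho_0(x\oplus y)=\rho(x)$ defines an irreducible cycle of $B_0$ with subalgebra $A_0$. Let $\Gamma=\bigoplus_{m\ge0}H^{\otimes m}$ be the full Fock space and $E$ the projection onto its vacuum vector. We represent $B$ on $\Gamma\otimes\H$ as follows. The $\ell(\xi)$ act as creation operators on $\Gamma$. An element $b\in B_0$ acts as $\rho_0(b)$ on the summand $m=0$, and as $\pi(b)$ on the first tensor factor for $m\ge1$. Call this representation $\sigma$, and equip it with the projection $1\otimes P$. Then $\sigma(\ell(\xi))$ is diagonal and
$$\delta(\sigma(b))=E\otimes\delta(\rho_0(b)),\qquad b\in B_0,$$
so $\sigma$ is a cycle with $A\subset B_\sigma$. Let $(\xi_i)$ be an orthonormal basis of $H$, and put $\ell_i=\ell(\xi_i)$ and $q_r=1-\sum_{i\le r}\ell_i\ell_i^*$. Then $\sigma(q_r)\to E\otimes1$ strictly. The strict closure of $\sigma(B)$ therefore contains $E\otimes\K$, and hence all compact operators. Thus $\sigma$ is irreducible.

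To see that $B_\sigma=A$, consider a finite sum $x=\sum_{\mu,\kappa}\ell_\mu b_{\mu\kappa}\ell_\kappa^*$, where $\ell_\mu$ and $\ell_\kappa$ are possibly empty words in the $\ell_i$ and $(b_{\mu\kappa})\in M_n(B_0)$. Such sums are dense in $B$. Let $r$ exceed all the letters that occur, and set $t_\mu=\ell_\mu q_r\in A$. Then $t_\mu^*t_\kappa$ equals $q_r$ if $\mu=\kappa$ and vanishes otherwise. Moreover $b-q_rbq_r\in A$ for $b\in B_0$, because $b\ell_i\in\ell(H)$. For any $(a_{\mu\kappa})\in M_n(A_0)$, the element $x$ is thus congruent modulo $A$ to $\sum t_\mu(b_{\mu\kappa}-a_{\mu\kappa})t_\kappa^*$, whose norm is at most that of the matrix $(b_{\mu\kappa}-a_{\mu\kappa})$. Lemma \ref{Distance} now yields
$$\dist(x,A)\le\dist\big((b_{\mu\kappa}),M_n(A_0)\big)=\big\|\big(\delta(\rho_0(b_{\mu\kappa}))\big)\big\|=\|\delta(\sigma(x))\|.$$
The last equality holds because the words map the vacuum to orthonormal vectors. By continuity $B_\sigma=A$.

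Since $K_*(\O_2)=0$, the inclusion $B_0\subset B$ gives an isomorphism $K_*(\Q_2)\cong K_*(B)$ preserving $[1]$. It is induced by an isomorphism $\theta:\Q_2\to B$. The restriction of $\sigma$ to $B_0$ is the direct sum of $\rho_0$ and a diagonal representation, so $\sigma\circ\theta$ has the index maps of $\rho$. By Propositions \ref{Canonical} and \ref{Unique}, the two inclusions are isomorphic.

Finally, suppose that a unitary $v\in B$ satisfies $v\ell(\xi)v^*=\ell(\nu_g\xi)$ for all $\xi$. Then $v=\ell(\nu_g\xi_i)^*v\ell(\xi_i)$ for all $i$. For any $x\in B$, the distance of $\ell(\nu_g\xi_i)^*x\ell(\xi_i)$ from $\CC1$ tends to zero as $i\to\infty$. Indeed, this is immediate for $x=\ell_\mu b\ell_\kappa^*$, since $\xi_i\to0$ weakly. Hence $v$ is a scalar and $\nu_g=1$.
\end{proof}

\begin{theorem}\label{Unitary}
The unitary group of $\ell_2$, with the strong topology, acts continuously on $\Q_2$ leaving $\O_2$ invariant, in such a way that every element other than $1$ is outer on both algebras. The same is therefore true of every second countable locally compact group.
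\end{theorem}
\begin{proof}
Apply Lemma \ref{Model} with $\beta$ trivial, $H=H_0\otimes\ell_2$, $\pi=\pi_0\otimes1$ and $\nu_g=1\otimes g$, where $\pi_0$ is a faithful representation of $B_0$. The action is continuous because $\|\ell(\xi)\|=\|\xi\|$. For the last assertion use the regular representation.
\end{proof}

The next result relies on the theorem of Gabe and Szab\'o \cite{GS}, in the following form. Two outer actions of a countable amenable group $G$ on unital Kirchberg algebras are cocycle conjugate if they are related by a $KK^G$-equivalence that preserves the class of the unit.

\begin{theorem}\label{Amenable}
Every outer action of a countable amenable group on $\O_2$ is conjugate to an action that extends to $\Q_2$. In particular, an automorphism of $\O_2$ with no inner nonzero power is conjugate to an extensible one.
\end{theorem}
\begin{proof}
Let $\beta$ be the given action, and let $(\pi,\nu)$ be a regular covariant representation. By Lemma \ref{Model} the action $\alpha$ on $A$ is outer. The inclusion $A_0\subset A$ is a $KK^G$-equivalence, by the equivariant form of Pimsner's theorem \cite{Pi,Me}. So is the projection of $A_0$ onto its second summand $(\O_2,\beta)$, because $\O_2$ with the trivial action is $KK^G$-equivalent to zero. Both maps are unital. Hence there is an $\alpha$-cocycle $(w_g)$ in $A$ such that $\beta$ is conjugate to $\Ad w_g\circ\alpha_g$ on $A$. The same formula defines an action on $B$, and $A\subset B$ is isomorphic to $\O_2\subset\Q_2$.
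\end{proof}

\subsection{Extensible localized automorphisms}

The endomorphism $\lambda_u$ of $\O_2$ given by $\lambda_u(S_i)=uS_i$ is called \emph{localized} if the unitary $u$ belongs to some $\F_2^k$. We now show that none of the new automorphisms is of this kind. We write $\varphi(x)=S_1xS_1^*+S_2xS_2^*$ for $x\in\Q_2$, so that $\varphi(U)=U^2$. We shall use two more facts from \cite{ACR}. An endomorphism of $\Q_2$ that fixes $U$ sends $S_2$ to $f(U)S_2$ for some $f\in C(\TT,\TT)$, and $C^*(U)\cap\O_2=\CC1$.

\begin{theorem}\label{Localized}
A localized automorphism of $\O_2$ is extensible if and only if it has the form $\Ad g\circ\gamma_\zeta$ or $\Ad g\circ\gamma_\zeta\circ\lambda_f$, where $\zeta\in\TT$ and $g$ is a unitary in some $\F_2^m$.
\end{theorem}
\begin{proof}
These automorphisms are clearly extensible. Conversely, let $\Lambda$ extend $\lambda_u$. After composing with the flip-flop we may assume $\epsilon_\Lambda=1$. Say $u\in\F_2^{m+1}$, and set $d=2^m$, $M=\F_2^m\cong M_d$ and $Z=U^d=\varphi^m(U)$. In the basis indexed by the words $U^rS_2^m$ we have
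$$U=N+ZN',$$
where $N\in M$ is the nilpotent shift and $N'\in M$ sends the last basis vector to the first and kills the others. In the canonical representation $\ell_2(\ZZ)=\CC^d\otimes\ell_2(\ZZ)$, with $M$ acting on the first factor, and with the bilateral shift $Z$ and the projection $P$ acting on the second.

We first locate $V=\Lambda(U)$. By uniqueness of extensions $\Lambda$ commutes with the gauge action, so $V$ is gauge invariant. Put $u_n=u\varphi(u)\cdots\varphi^{n-1}(u)\in\F_2^{n+m}$. From $U=S_2^{*n}US_1^n$ we get $V=\Phi_n(V)$, where $\Phi_n$ is the contraction
$$\Phi_n(x)=S_2^{*n}u_n^*xu_nS_1^n .$$
The finite-dimensional $M$-bimodule $\mathcal N=M+ZM+Z^*M$ contains $1$, $U$ and $U^*$. If $y\in\F_2^n$ and $|j|\le2^n$, then $yU^j$ belongs to the span of $\F_2^n\varphi^n(\mathcal N)$. So does $u_n^*yU^ju_n$, and hence $\Phi_n(yU^j)\in\mathcal N$. Approximating $V$ by sums of such elements and taking $n$ large, we conclude that
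$$V=V_0+ZV_1+Z^*V_{-1},\qquad V_i\in M.$$
By Lemma \ref{Recover}, in the canonical representation $V$ is conjugate to $U$ by a unitary commuting with $P$. Thus $V$ has no eigenvalues, $(1-P)VP=0$, and $PV(1-P)$ has rank one. This means that $V_{-1}=0$ and $V_1$ has rank one. Since $V$ is unitary, we have $V_0^*V_1=0$ and
$$V_0V_0^*+V_1V_1^*=1=V_0^*V_0+V_1^*V_1 .$$
In particular $V_1V_1^*$ is the projection onto a unit vector $\eta\in\CC^d$.

Next we show that $V_0$ is nilpotent. Applying $\Lambda$ to $U^2=\varphi(U)$ gives
\begin{equation}\label{Square}
V^2=u\,\varphi(V)\,u^* .
\end{equation}
We have $Z=\varphi^m(S_1S_2^*)+Z^2\varphi^m(S_2S_1^*)$ and $\varphi(Z)=Z^2$. Both sides of \eqref{Square} are therefore polynomials in $Z^2$ with coefficients in $\F_2^{m+1}$. Their constant terms give
$$\big(V_0+V_1\varphi^m(S_1S_2^*)\big)^2=u\,\varphi(V_0)\,u^* .$$
The matrix in brackets is block triangular, with both diagonal blocks equal to $V_0$. So the spectral radius $r$ of $V_0$ satisfies $r^2=r$. If $r=1$, an eigenvector $\xi$ of $V_0$ with unimodular eigenvalue is killed by $V_1$, and then $\xi\otimes e_0$ is an eigenvector of $V$. Hence $r=0$.

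Summing the telescoping series given by $1-V_0V_0^*=\eta\eta^*$, we find that the $d$ rank-one operators $V_0^j\eta\eta^*V_0^{*j}$, $0\le j<d$, add up to the identity of $\CC^d$. So the vectors $V_0^j\eta$ form an orthonormal basis. It follows that $V=g(N+cZN')g^*$ for a unitary $g\in M$ and some $c\in\TT$. Then $V^d=cZ$, and the $d$-th power of \eqref{Square} reads $c^2Z^2=cZ^2$. Thus $c=1$ and $V=gUg^*$.

The automorphism $\Lambda'=\Ad g^*\circ\Lambda$ fixes $U$, so $\Lambda'(S_i)=f(U)S_i$ for $i=1,2$. As it preserves $\O_2$, the unitary $f(U)=\sum_i\Lambda'(S_i)S_i^*$ lies in $C^*(U)\cap\O_2=\CC1$. Therefore $\Lambda'$ is a gauge automorphism.
\end{proof}

\appendix
\section{Lifting almost central paths of unitaries}

The following lemma is a standard kind of application of quasicentral approximate units. What matters for us is that the estimate does not depend on the length of the path.

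\begin{lemma}\label{Lifting}
Let $q:C\to E$ be a surjective homomorphism of unital $C^*$-algebras, and let $F\subset C$ be finite. Let $(w_s)_{s\in[0,1]}$ be a path of unitaries in $E$ with $w_0=1$ and $\sup_s\|[w_s,q(c)]\|<\varepsilon$ for $c\in F$. Then it lifts to a path of unitaries $(v_s)$ in $C$ with $v_0=1$ and $\sup_s\|[v_s,c]\|<\varepsilon$ for $c\in F$.
\end{lemma}
\begin{proof}
Let $(\tilde w_s)$ be any lift to a path of unitaries starting at $1$. Let $(a_\lambda)$ be an approximate unit of $J=\ker q$ that is quasicentral in $C$. In the algebra of bounded nets in $C$ modulo null nets, the class $g$ of $(1-a_\lambda)$ commutes with $C$ and annihilates $J$. Hence $f\otimes c\mapsto f(g)c$ extends to a homomorphism $\Psi$ on $C([0,1],C)$ that vanishes on $C_0((0,1],J)$. Consequently
$$\|\Psi(x)\|\le\max\Big\{\|x(0)\|,\ \sup_t\|q(x(t))\|\Big\}.$$
Put $x_s(t)=\tilde w_{st}$. Then $\Psi(x_s)$ is unitary and $\sup_s\|[\Psi(x_s),c]\|<\varepsilon$ for $c\in F$.

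Let $f_0,\dots,f_n$ be the piecewise linear partition of unity of $[0,1]$ with nodes $i/n$, and set
$$y_{s,\lambda}=\sum_{i=0}^nf_i(1-a_\lambda)\,\tilde w_{si/n}.$$
For large $n$ the class of the net $(y_{s,\lambda})_\lambda$ is as close as we please to $\Psi(x_s)$, uniformly in $s$. The maps $s\mapsto y_{s,\lambda}$ are equicontinuous. So there is one $\lambda$ such that all the $y_{s,\lambda}$ are invertible, and their unitary parts $v_s$ satisfy $\sup_s\|[v_s,c]\|<\varepsilon$ for $c\in F$. Since $y_{0,\lambda}=1$ and $q(y_{s,\lambda})=w_s$, the path $(v_s)$ is the required lift.
\end{proof}

\end{document}
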